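# The optimal order condition for partitioning a graph into cycles with many chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba, Jiang and Yan proved that a graph of order $n\ge 8k^2c+10kc-4k+2c+1$ satisfying Ore's condition can be partitioned into $k$ cycles, each with at least $c$ chords. They suggested that $n\ge 2k\lceil\sqrt{c+1}+1\rceil-1$ might suffice. We determine the optimal order condition for all but finitely many pairs $(k,c)$. It is either the suggested value or that value plus one, according to an explicit condition on $c$.

*Keywords:* Partitions; Chorded cycles; Degree sum conditions
*AMS Subject Classification:* 05C70, 05C45, 05C38

## 1. Introduction

All graphs are finite and simple. We write $\sigma_2(G)$ for the least degree sum of two non-adjacent vertices of $G$, and $e(X)$ for the number of edges spanned by a vertex set $X$. A cycle is *$c$-chorded* if it has at least $c$ chords. Partitions of graphs are vertex partitions.

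Our starting point is Ore's condition for hamiltonicity and its extension to several cycles.

**Theorem A** (Ore [12]). *A graph of order $n\ge3$ with $\sigma_2\ge n$ is hamiltonian.*

**Theorem B** (Brandt et al. [2]). *A graph of order $n\ge4k-1$ with $\sigma_2\ge n$ can be partitioned into $k$ cycles.*

In larger graphs, the same condition forces many chords in every cycle.

**Theorem C** (Chiba, Jiang and Yan [3]). *Let $k,c\ge1$. A graph of order $n\ge8k^2c+10kc-4k+2c+1$ with $\sigma_2\ge n$ can be partitioned into $k$ $c$-chorded cycles.*

Under the stronger condition $\delta\ge n/2$, the same paper reduces the order bound to about $12kc$. It also suggests that both bounds might be replaced by $2kt-1$, where $t=\lceil\sqrt{c+1}+1\rceil$. For this $t$, define
$$c^*(t)=t^2-3t+1+\lfloor t/2\rfloor,\qquad g(k,c)=\begin{cases}2kt-1&\text{if }c\le c^*(t),\\ 2kt&\text{if }c>c^*(t).\end{cases}$$

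**Theorem 1.** *There is an absolute constant $n_0$ with the following property. Let $k\ge2$ and $c\ge1$, and let $G$ be a graph of order $n\ge\max\{g(k,c),n_0\}$. If $\sigma_2(G)\ge n$, then $G$ can be partitioned into $k$ $c$-chorded cycles.*

The easy case $k=1$ is settled in Section 4.

The bound $g(k,c)$ cannot be lowered for any $k$ and $c$. As observed in [3], $K_{kt-1,kt-1}$ has no such partition. For order $2kt-1$, add a maximum matching to the larger side of $K_{kt-1,kt}$. The resulting graph has $\sigma_2\ge2kt-1$. In a partition into $k$ cycles, some cycle has $a$ vertices in the smaller side and $b$ in the larger, with $a+b\le2t-1$. It has at most $ab+\lfloor b/2\rfloor-a-b$ chords. This expression is largest at $(a,b)=(t-1,t)$, where it equals $c^*(t)$. In particular, the bound suggested in [3] fails for every $k$ when $c=t(t-2)$.

For packings of cycles with many chords, see Gould, Horn and Magnant [6] and the references in [3]. Our proof uses the stability method and the standard device of repeated random splitting. Gaining edges by biasing a random cut is an idea from the study of bisections and positive discrepancy [1, 13]. Subcase 3.1 exploits the phenomenon behind the balanced colourings of Feige and Kogan [5].

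Section 2 contains the splitting lemmas. In Section 3 we treat in turn graphs with a sparse cut, expanders, and graphs containing a nearly complete, nearly balanced spanning bipartite subgraph.

## 2. Lemmas

Suppose that Theorem 1 is false. Throughout Sections 2 and 3 we fix a sequence of counterexamples $G=(V,E)$ with $n\to\infty$. Increasing $c$, we may assume that $t\ge3$ and that one of the following holds throughout:

- **(T1)** $2kt\le n<2k(t+1)$ and $c=t(t-2)$;
- **(T2)** $n=2kt-1$ and $c=c^*(t)$.

Asymptotic notation refers to this sequence, and implicit constants may depend on it. We pass to subsequences freely. Thus each of $k,t$ is constant or tends to infinity, and bounded quantities may be assumed to converge. "Almost all" means all but an $o(1)$ proportion.

An $m$-vertex graph is a *robust $(\nu,\tau)$-expander* if, for every set $S$ with $\tau m\le|S|\le(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ neighbours in $S$.

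**Theorem D** (Kühn, Osthus and Treglown [10]; Knox and Treglown [8]). *Given $\Delta$ and $\eta>0$, there is $\tau>0$ such that for each $0<\nu\le\tau$ there is $\beta>0$ with the following property. Every robust $(\nu,\tau)$-expander of large order $m$ with $\delta\ge\eta m$ is hamiltonian, and contains every $m$-vertex bipartite graph of maximum degree at most $\Delta$ and bandwidth at most $\beta m$.*

**Theorem E** (Moon and Moser [11]). *Let $1\le r\le m/2$. A spanning subgraph of $K_{m,m}$ with $\delta\ge r$ that misses fewer than $r(m-r)$ edges is hamiltonian.*

**Theorem F** (Kővári, Sós and Turán [9]; Erdős [4]). *Fix $\alpha>0$ and $L$.*

1. *There are $L'$ and $\beta>0$ such that, among any $L'$ subsets of size at least $\alpha m$ of an $m$-set, some $L$ have at least $\beta m$ common elements.*
2. *For large $m$, any $\alpha m^3$ ordered triples from an $m$-set include a product of three disjoint $L$-sets.*

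Put $x_v=d_G(v)-n/2$, and call $v$ *low* if $x_v<0$. The low vertices form a clique.

**Lemma 1.** *We have $\sum_v x_v^2\le(n-2)(e(G)-n^2/4)$. In particular, $e(G)\ge n^2/4$.*

*Proof.* Summing $x_u+x_v\ge0$ over non-adjacent pairs gives $\sum_v x_v(n/2-1-x_v)\ge0$. Also $\sum_v x_v=2e(G)-n^2/2$. ∎

For a graph $H$ of order $m$, write $\overline N(v)=V(H)\setminus N(v)$ and
$$\gamma(H)=\min_v\max\Big\{\frac{d(v)}m-\frac12,\ \frac{\min\{e(N(v),\overline N(v)),\,e(\overline N(v))\}}{m^2}\Big\}.$$

**Lemma 2.** *Consider graphs $H$ of order $m\to\infty$ with $\sigma_2(H)\ge m-o(m)$ and $\gamma(H)=\Omega(1)$. Then $\delta(H)=\Omega(m)$, and for each $\tau>0$ there is $\nu>0$ such that $H$ is eventually a robust $(\nu,\tau)$-expander.*

*Proof.* The definition gives $\delta(H)\ge\gamma(H)m$. If expansion fails, we obtain sets $S,T$ of size $\Omega(m)$ with $|S|+|T|\ge m-o(m)$ and only $o(m^2)$ adjacent pairs in $S\times T$. Let $I=S\cap T$.

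Suppose $|I|=\Omega(m)$. Almost all $v\in I$ have $o(m)$ neighbours in $S\cup T$, and hence degree at most $\min\{|I|,m-|I|\}+o(m)$. Two such vertices are non-adjacent. Both therefore have degree $m/2+o(m)$ and satisfy $|\overline N(v)\triangle I|=o(m)$. Thus $\gamma(H)=o(1)$.

If $|I|=o(m)$, choose non-adjacent $u\in S$ and $v\in T$ with $o(m)$ neighbours outside $S$ and $T$, respectively. Their neighbourhoods then agree with $S$ and $T$ up to $o(m)$ vertices. Again $\gamma(H)=o(1)$, a contradiction. ∎

For the next two lemmas, assume $t\to\infty$ and $\delta(G)=\Omega(n)$. Fix the following data.

- A family $\mathcal V$ of disjoint vertex sets, called *nodes*, covering all but at most one vertex. Only $o(n)$ nodes are *double* (of size two), and the rest are *single*.
- A function $\epsilon$ on $\mathcal V$ which is either identically zero, or $\pm1$-valued with sum zero. A set of nodes is *balanced* if $\epsilon$ sums to zero on it.
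- A graph $J$ on $\mathcal V$.
- A bounded list of *statistics* $h:\mathcal V^3\to[0,1]$.

For $S\subseteq\mathcal V$, put $m=|S|$. Let $M$ be the $S\times S$ matrix with zero diagonal that counts edges of $G$ between distinct nodes. Put $\mathbf d=M\mathbf1$ and $\mu(S)=\mathbf1^TM\mathbf1$. Let $h_S(v)$ be the average of $h(v,u,u')$ over $u,u'\in S$, and let $\Phi(S,D)$ be the average of $\min\{1,d_{J[S]}(v)/D\}$ over $v\in S$. We always include $M_{vu}/4$ among the statistics.

**Lemma 3.** *For each $\gamma>0$ there is a constant $C$ for which the following holds. Let $S$ be balanced, with $m\ge C$ and all entries of $\mathbf d$ at least $\gamma m$. Let $p_1,p_2\in[1/3,2/3]$ have sum one, and let $D,\Lambda\ge1$. Suppose that $y\in[-0.1,0.1]^S$ satisfies*
$$|\langle\epsilon,y\rangle|\le\sqrt m,\qquad|\langle\mathbf d,y\rangle|\le m^{3/2},$$
*and that $|(My)_v|\le\Lambda\sqrt m$ for all but $m/100$ nodes. Then $S$ has a partition into balanced sets $S_1,S_2$ such that:*

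1. *$\mu(S_i)\ge p_i^2\mu(S)+y^TMy-C\Lambda m$;*
2. *$\big||S_i|/m-p_i\big|$ and all $|h_{S_i}(v)-h_S(v)|$, $v\in S_i$, are at most $C(m^{-1/3}+\|y\|_\infty)$;*
3. *if $y=0$, then $\Phi(S_i,p_iD)\ge\Phi(S,D)-C(D^{-1/2}+m^{-1/2})$.*

*Proof.* Put each $v$ in $S_1$ independently with probability $p_1+y_v$. Let $z=\mathbf1_{S_1}-p_1\mathbf1$ and $\xi=z-y$. The variable $Y=\langle\xi,My\rangle$ has mean zero and $\mathbb EY^4\le3(\mathbb EY^2)^2$. By Hölder's inequality, $\mathbb E|Y|\ge(\mathbb EY^2/3)^{1/2}$, so $\mathbb P(Y\ge0)\ge1/12$.

By second moments, with probability at least $0.99$,
$$|\xi^TM\xi|,\ \|M\xi\|_2=O(m),\quad|\langle\mathbf d,\xi\rangle|=O(m^{3/2}),\quad|\langle\epsilon,\xi\rangle|,\ |\langle\mathbf1,\xi\rangle|=O(\sqrt m).$$
McDiarmid's inequality gives conclusion 2 with probability at least $0.99$.

For conclusion 3, let each node $v$ select $\min\{d_{J[S]}(v),\lceil D\rceil\}$ neighbours. The number of these in $S_i$ has mean absolute deviation $O(\sqrt D)$. Markov's and Chebyshev's inequalities give conclusion 3 with probability at least $0.99$, even counting only selected neighbours.

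Fix an outcome with all these properties and $Y\ge0$. Then $z^TMz\ge y^TMy-O(m)$. All but $3m/100$ nodes satisfy $|(Mz)_v|=O(\Lambda\sqrt m)$ and are selected at most $200D$ times. We move only such nodes. There are $\Omega(m)$ of them of each sign in each part.

First move $O(\sqrt m)$ nodes to balance the parts. Then move balanced pairs until $|\langle\mathbf d,z\rangle|\le8m$. Each pair changes this inner product by between $2\gamma m$ and $8m$, so $O(\sqrt m)$ moves suffice. The moves change $z^TMz$ by $O(\Lambda m)$ and preserve conclusions 2 and 3. Finally,
$$\mu(S_i)=p_i^2\mu(S)\pm2p_i\langle\mathbf d,z\rangle+z^TMz.\qquad∎$$

Give $\mathcal V$ the label $k$. Using Lemma 3 with $y=0$, repeatedly split a set labelled $\ell$ into sets labelled $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$, in these proportions. If $k\to\infty$, stop at labels $2$ and $3$. If $k$ is constant, make no split. Call the resulting sets *blocks*.

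**Lemma 4.**

1. *Every block $S$ has size $m=\Theta(t)$, and $h_S=h_{\mathcal V}+o(1)$ uniformly.*
2. *If $\eta n$ nodes have $J$-degree $\omega(k)$, where $\eta>0$ is fixed, then every block has $\eta m/4$ nodes of degree $\omega(1)$ in $J[S]$.*
3. *Suppose that $e(G)-n^2/4=\omega(kn)$, or that there is a constant $\beta\in(0,1)$ such that, for each fixed $s$ and large $n$, every block has a vector $y\in[-2,2]^S$ with*
$$\begin{gathered}y^TMy\ge\beta sm,\qquad|\langle\epsilon,y\rangle|\le\sqrt m/\beta,\qquad|\langle\mathbf d,y\rangle|\le m^{3/2}/\beta,\\ |(My)_v|\le\sqrt{sm}/\beta\ \text{ for all but }m/100\text{ nodes}.\end{gathered}\tag{$*$}$$
*Then $\mathcal V$ has a partition into $k$ balanced sets satisfying conclusion 1, each spanning at least $c$ more edges than vertices.*

*Proof.* Labels decrease geometrically, so the errors in Lemma 3(2) sum to $o(1)$. Inductively, a set labelled $\ell$ has size $(2+o(1))\ell t$ and retains linear minimum degree. This proves conclusion 1. For conclusion 2, use $D=D_0\ell$, where $D_0\to\infty$ and $\eta n$ nodes have degree at least $D_0k$. The total loss in $\Phi$ is $o(1)$.

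For conclusion 3, continue splitting down to label $1$. A split with $y=0$ decreases $\mu(S)/\ell^2$ by $O(t/\ell)$, so the total loss is $O(t)$. Initially this ratio is at least $2e(G)/k^2-O(t)\ge2t^2-O(t)$. Under the first hypothesis it is at least $2t^2+\omega(t)$.

Under the second hypothesis, split each block using $s^{-1/4}y$ and $\Lambda=s^{1/4}/\beta$, with $s\to\infty$ slowly. This gains $\omega(t)$ and changes the statistics by $o(1)$. Either way, each final set has $O(t)$ vertices and at least $t^2+\omega(t)$ edges. ∎

## 3. Proof of Theorem 1

We find the required partition in each of three exhaustive cases.

### Case 1. Some vertex $v$ has $d(v)\le n/2+o(n)$ and $e(N(v),\overline N(v))=o(n^2)$.

There is a partition $V=X\cup Y\cup Z$ such that $|Z|=o(n)$, $|Y|=\Omega(n)$, $X$ is empty or has size $\Omega(n)$, and each vertex of $X$ or $Y$ has $o(n)$ non-neighbours in its own set. Indeed, if $d(v)=o(n)$, let $Y$ consist of the non-neighbours of $v$. Otherwise apply Ore's condition to non-adjacent pairs across the cut whose vertices have $o(n)$ neighbours across it.

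Take a Hamilton cycle $C$, and let $P$ be the linear forest of its edges meeting $Z$. If $X\ne\emptyset$, we arrange that $P$ has a positive even number of $X$–$Y$ paths. If $G-V(P)$ has two disjoint $X$–$Y$ edges, add one or both. Otherwise $C$ has $o(n)$ such edges, and we let $P$ consist of all edges of $C$ lying inside neither $X$ nor $Y$. In each case $|P|=o(n)$.

Remove $k-1$ cycles, each time from the larger of the remaining parts of $X\setminus V(P)$ and $Y\setminus V(P)$.

- If $t$ is constant, use copies of $K_{2t-1}$. At least $k=\Omega(n)$ vertices remain.
- If $t\to\infty$, choose $\lfloor3t/2\rfloor$ vertices spanning $o(t^2)$ non-edges, and omit the $o(t)$ having fewer than $t$ neighbours among them. The rest span a $c$-chorded cycle. Before each removal, the larger set has at least $3t/2+kt/4-o(n)$ vertices.

Thus each non-empty set among $X,Y$ retains $\Omega(n)$ vertices. Join the paths of $P$ into a cycle through common neighbours in $X$ and $Y$. Replace an edge within each of these sets by a path through all its unused vertices. This shows that the remaining set $V'$ is hamiltonian (which is immediate if $P$ is empty).

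The set $V'$ spans at least $(1/4-o(1))|V'|^2$ edges. Since $|V'|=\Omega(n)$ and $|V'|\ge5t/2-1$, the last cycle is $c$-chorded.

### Case 2. $\gamma(G)\ge\gamma$ for a constant $\gamma>0$.

Suppose first that $t$ is constant. If $n$ is odd, take a vertex of degree greater than $n/2$. By Lemma 2, its neighbourhood spans $\Omega(n^2)$ edges. Hence $G$ contains $K_{t-1,t-1,1}$, whose Hamilton cycles have $t(t-2)$ chords. Remove this subgraph. For either parity, Lemma 2 and Theorem D now partition what remains into the required number of graphs $K_{s,s}$ with $t\le s\le t+2$.

Suppose that $t\to\infty$. If $n$ is odd, set aside a vertex of degree greater than $n/2$. At the end it has two consecutive neighbours on some cycle, and can be inserted there. Use the other vertices as nodes, with $\epsilon=0$. As statistics, use $|x_u|/n$ and the indicators of all adjacency patterns on $(v,u,u')$. The sets in Lemma 4(3) are then hamiltonian by Lemma 2 and Theorem D.

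It remains to verify $(*)$ when $e(G)=n^2/4+O(kn)$. By Lemma 1, almost all degrees in a block are $m/2+o(m)$. The block therefore has at least $\gamma m^3/3$ triples inducing exactly one edge.

By Theorem F(2), we can cover at least $\gamma m/10$ of its vertices by disjoint configurations $(X_1,X_2,X_3)$ of sizes $s,s,2s$, where $X_1$ is complete to $X_2$ and neither has an edge to $X_3$. The vector $a=\mathbf1_{X_1\cup X_2}-\mathbf1_{X_3}$ has sum zero, and $a^TMa\ge2s^2$.

Let $y$ be the sum of these vectors with independent random signs. Then
$$\mathbb E\,y^TMy\ge\gamma sm/20,\qquad\mathbb E\|My\|_2^2\le sm^2,\qquad\mathbb E\langle\mathbf d,y\rangle^2=o(m^3).$$
Consequently some outcome satisfies
$$y^TMy\ge\frac\gamma{50}\Big(sm+\frac{\|My\|_2^2}m+\frac{s\langle\mathbf d,y\rangle^2}{m^2}\Big).$$
Scaling it down until $y^TMy=\gamma sm/50$ gives $(*)$.

### Case 3. Some set $I$ with $|I|\ge n/2-o(n)$ spans $o(n^2)$ edges.

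Since the low vertices form a clique, almost no vertex of $I$ is low. Hence $|I|=n/2+o(n)$, and $o(n^2)$ edges between $I$ and $V\setminus I$ are missing. Almost all vertices of $I$ have degree $n/2+o(n)$, so Ore's condition gives $\delta(G)\ge n/2-o(n)$. A low vertex missing $o(n)$ edges across the cut has $o(n)$ neighbours on its own side. Thus there are $o(n)$ low vertices.

Move the $o(n)$ vertices with fewer than $n/5$ neighbours across the cut to the other side. Name the sides $A,B$ so that $|B|\ge|A|$. While $|B|-|A|\ge2$ and some vertex of $B$ has at least $n/50$ neighbours in $B$, move it to $A$. Finally $q:=|B|-|A|$ is non-negative and $o(n)$, and every vertex has at least $n/60$ neighbours across the cut.

Call the missing $A$–$B$ edges *red*, and the edges inside $A$ or $B$ *blue*. The red and blue degrees satisfy
$$b(v)-r(v)=\begin{cases}x_v-q/2&(v\in A),\\ x_v+q/2&(v\in B).\end{cases}\tag{1}$$
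If $q\ge2$, every $v\in B$ has $b(v)<n/50$, and hence $r(v)\le n/50+o(n)$.

Choose a set $B^\circ$ containing almost all of $B$, whose vertices are not low and have red degree $o(n)$. If $e(G)=n^2/4+o(n^2)$, require blue degree $o(n)$ as well.

**Claim 1.** *Let $q\ge1$ and let $L$ be fixed. Suppose that $L=1$, or that $q\ge7L$ and $e(G)=n^2/4+o(n^2)$. Then $B$ contains $q$ disjoint blue stars, each with $L$ leaves, all in $B^\circ$. After deleting fewer than $q$ of them, at least $n/3$ vertices of $B$ still have a blue neighbour.*

*Proof.* Fewer than $q$ such stars cover $o(n)$ vertices and have blue degree sum at most $qn/25$. So at most $4n/25$ vertices have $q/4$ or more blue neighbours in them. By (1), at least $n/3$ remaining vertices of $B^\circ$ have more than $q/4$ remaining blue neighbours. Some remaining vertex is therefore adjacent to at least $q/7$ of these, and is the centre of another star. ∎

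Take the $q$ edges given by $L=1$ as double nodes, and all other vertices as single nodes. Let $\epsilon$ be $1$ on $A$ and $-1$ on $B$. Write $M=M_0+W$, where $(M_0)_{uv}=|u||v|$ for nodes on opposite sides and is zero otherwise. Then $W_{uv}=\epsilon_u\epsilon_v|W_{uv}|$.

Let $F$ be the graph of non-zero entries of $W$. Let $J$ consist of its edges across the cut and, if $q\ge2$, its edges inside $B$. Every node is non-adjacent in $J$ to at least $n/70$ single nodes on each side.

As statistics, use all patterns of sides, node sizes, and $F$- and $J$-adjacencies. The sets in Lemma 4(3) are then hamiltonian: apply Theorem E to the completely joined pairs of nodes, and expand the double nodes. We may therefore assume
$$e(G)\le n^2/4+O(kn),\tag{2}$$
which is automatic if $t$ is constant.

**Claim 2.** *For each $\eta>0$ there is a constant $D$ such that at most $\eta n$ vertices have red degree greater than $Dk$. Moreover, $q=O(k)$.*

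*Proof.* Otherwise $\Omega(n)$ nodes have $J$-degree $\omega(k)$. Then $t\to\infty$. By Lemma 4, for some fixed $0<\eta<10^{-3}$, every block has $\eta m$ nodes of $J$-degree $\omega(1)$. By (2), it has $o(m^2)$ edges of $F$. We obtain a contradiction by verifying $(*)$.

Fix $s$. Take a maximal subgraph $F'$ of $F[S]$ with maximum degree at most $s^2$, and let $H$ be its set of nodes of degree $s^2$.

*Suppose $|H|\ge\eta m/10$.* Take a cut $(X,Y)$ containing at least half the edges of $F'$. Give the nodes of $X$ independent random signs $g_u$. For $v\in Y$, put
$$g_v=\operatorname{sgn}\sum_{u\in N_{F'}(v)\cap X}g_u,\qquad\operatorname{sgn}0=0.$$
These are increasing odd functions of the signs, so Harris's inequality [7] gives $\mathbb Eg_ug_v\ge0$ for all $u,v$. For $y_0=(\epsilon_vg_v)_v$, it follows that
$$\mathbb E\,y_0^TWy_0\ge2\sum_{v\in Y}\sqrt{|N_{F'}(v)\cap X|/3}\ge\eta sm/40.$$
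The variables $g_v$ have mean zero and a dependency graph of bounded degree. Hence both $\operatorname{Var}(y_0^TWy_0)$ and $\mathbb E\|Wy_0\|_2^2$ are $O_s(e(F[S]))=o(m^2)$.

We can thus fix an outcome with $y_0^TWy_0\ge\eta sm/50$ and $\|Wy_0\|_2=o(m)$, in which $y_0$ sums to $O_s(\sqrt m)$ on each side and to $o(\sqrt m)$ on the double nodes. Subtract the mean on each side to obtain $y=y_0-y_1$. Then $\|y_1\|_2=O_s(1)$ and $\|Wy_1\|_2=o(m)$. Also $y^TM_0y=0$ and $\|M_0y\|_2=o(m)$. Therefore
$$y^TMy\ge\eta sm/50-o(m),\qquad\|My\|_2=o(m).$$
Since $\langle\mathbf d,y\rangle=\langle\mathbf1,My\rangle$ and $\langle\epsilon,y\rangle=0$, this gives $(*)$.

*Suppose $|H|<\eta m/10$.* By maximality, $F[S]-H$ has maximum degree less than $s^2$. Among the single nodes outside $H$ of $F$-degree $o(m)$, at least $\eta m/2$ have $\omega(1)$ $J$-neighbours in $H$.

From these low-degree single nodes, greedily form $\lfloor\eta m/4\rfloor$ disjoint pairs $p=(v,v')$, each within one side, such that $\omega(1)$ nodes of $H$ are $J$-adjacent to $v$ but not to $v'$. Averaging provides $v'$, because each node of $H$ is non-adjacent to at least $m/100$ available nodes on each side.

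Let $a_p$ be the restriction to $H$ of the row difference $M_v-M_{v'}$. Then $\|a_p\|_2^2$ tends to infinity and is $o(m)$. Let $g$ consist of random signs on $H$ and zeros elsewhere, and put
$$y'=\sum_p\frac{s\operatorname{sgn}\langle a_p,g\rangle}{\|a_p\|_2}(\mathbf1_v-\mathbf1_{v'}).$$
By the Paley–Zygmund inequality, with probability at least $1/12$,
$$y'^TMg=s\sum_p|\langle a_p,g\rangle|/\|a_p\|_2\ge\eta sm/20.$$
With probability at least $0.99$, the second-moment bounds used for $\xi$ in Lemma 3 hold for $g$, with absolute constants. Fix an outcome with both properties.

We have $M_0y'=0$ and $\|y'\|_\infty=o(1)$. Thus $(My')_v=o(1)$ outside $H$, and $y'^TMy'=o(m)$. Finally, $|\mathbf d_v-\mathbf d_{v'}|\le\|a_p\|_2^2+8s^2$, so $\langle\mathbf d,y'\rangle=o(m^{3/2})$. Hence $y=g+y'$ satisfies $(*)$. ∎

#### Subcase 3.1. $k\to\infty$.

We construct parts containing no red edge. If $t\to\infty$, put $\Delta=Dk$, with $D\ge1$ given by Claim 2 for $\eta=10^{-5}$. If $t$ is constant, choose $\Delta=o(n)$ so that almost all red degrees are at most $\Delta$. In both cases $\Delta=o(n)$ and $\Delta t=O(n)$. Call $v$ *light* if $r(v)\le\Delta$, and *heavy* otherwise.

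**(a)** Any two sets of $\Omega(n)$ light vertices on opposite sides contain a $K_{3t,3t}$.

Indeed, a random $3t$-subset of one set is complete to any given vertex of the other with probability at least $(1-O(\Delta/n))^{3t}=\Omega(1)$, and $t=o(n)$. This has the following consequence.

**(b)** A set on one side with $\Omega(n)$ unused light common neighbours can be enlarged to a red-free set with any prescribed side sizes up to $3t$ that accommodate it.

Steps I–III below use at most $3k/10^4$ parts, and hence at most $n/1000$ vertices. Throughout these steps, every vertex has at least $n/70$ unused light neighbours across the cut.

If $q=o(k)$, put $L=1$. Otherwise $t\to\infty$, and we choose a large even constant $L$ with $q/L<k/10^5$. Reserve $2\lfloor q/2\rfloor$ stars from Claim 1.

**(I) The odd part.** Suppose that $q$ is odd. Outside the reserved stars, choose at least $n/60$ distinct blue edges $vf(v)$ in $B$, with the vertices $v$ light and distinct. If some vertex of $B$ has blue degree at least $n/50$, then $q=1$ and we take $f$ constant. Otherwise use Claim 1. Either way, any two values of $f$ have at least $n/60$ common neighbours in $A$.

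Order these edges by $f(v)$, and cut the list into groups of $\lceil t/L_1\rceil$ edges, where $L_1$ is a large constant. Disregard the first and last values of $f$ in each group. Each vertex then occurs in at most two groups, so the groups send at most $2\Delta n$ red edges to light vertices in total. For large $L_1$, at least half the groups send at most $n/1000$ each.

Each such group, including its disregarded vertices, has at least $n/70$ light common neighbours. By Theorem F(1), some $L_1$ groups together have $\Omega(n)$ light common neighbours. Select $\lfloor t/2\rfloor$ of their edges and apply (b), with side sizes $(t,t+1)$ in (T1) and $(t-1,t)$ in (T2). This part has a Hamilton cycle using one blue edge, with at least $c$ chords.

**(II) The stars.** If $L>1$, use Theorem F(1) to take the stars $L$ at a time, with $\Omega(n)$ unused light common neighbours, until boundedly many remain. Take the remaining stars, or all stars if $L=1$, in pairs. Each pair has at least $0.4n$ such neighbours.

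Extend a group of $j$ stars by (b) to side sizes $(t-j/2,t+j/2)$. One edge from each star yields a Hamilton cycle, and the part has at least $t^2-j^2/4+jL\ge t^2$ edges. The unused sides now have equal size.

**(III) The heavy vertices.** If $t$ is constant, put each remaining heavy vertex in its own $K_{t,t}$.

Otherwise take a large constant $L_2$. Divide the remaining heavy vertices of each side into as few bundles as possible, where a bundle has at most $t/L_2$ vertices and either is a singleton or sends at most $n/4$ red edges to light vertices. By minimality, there are at most $2+2\cdot10^{-5}L_2n/t+8\Delta$ bundles.

Each bundle has at least $n/70$ unused light common neighbours. By Theorem F(1) and (b), cover the bundles $L_2$ at a time by copies of $K_{t,t}$, and cover the boundedly many leftovers separately. For large $L_2$, this takes at most $k/10^4$ parts.

**(IV) The remaining parts.** We still need $k'\ge0.99k$ parts. All unused vertices are light, and each side has size $s_1+\dots+s_{k'}$ for some $s_i\in[t,t+2]$. We find a partition into graphs $K_{s_i,s_i}$.

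If $t$ is constant, divide the rest of $A$ into sets of these sizes, and give the $i$th set $s_i$ places for vertices of $B$. Every vertex is compatible with almost all places, and conversely. Hall's theorem finishes the construction.

Let $t\to\infty$. Removing one more part if necessary, assume that $k'$ is even. Pair the prescribed parts. A *tile* is a set whose side sizes are those of such a pair combined. It suffices to find tiles with at most $t$ red edges each, since we can put their red ends in $A$ in one part and their red ends in $B$ in the other.

Put $\lambda=1/(4200D)$. By (a), choose all but $\lfloor\lambda k\rfloor$ tiles red-free. The leftover set $Y$ has $(2+o(1))\lambda kt$ vertices per side. At least $k/5$ chosen tiles send at most $20\lambda Dkt$ red edges to $Y$. In each of these, mark $\lceil20\lambda t\rceil$ vertices per side. By (a), construct the missing tiles from the marked vertices.

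Fill the resulting vacancies with $Y$, first in $A$ and then in $B$. Allow a vertex into a tile if it has at most $100D$ red neighbours there. A vertex is excluded from at most $k/100$ tiles, and hence from at most $0.21\lambda kt$ vacancies. At either stage, a tile with vacancies sends at most $41\lambda Dkt$ red edges to $Y$, so it excludes at most $0.41\lambda kt$ vertices. Hall's theorem applies. Each tile ends with at most $4200\lambda Dt=t$ red edges, as required.

#### Subcase 3.2. $k$ is constant.

Now $t\to\infty$ and $q=O(1)$. From here on, $F$ denotes the graph of red and blue edges on $V$.

If there are low vertices, one with least $x_v$ has at least $n/2-1$ non-neighbours $u$, all with $x_u\ge-x_v$. Since there are only $o(n)$ low vertices, (2) gives
$$\sum_v|x_v|=O(n),\qquad\sum_{v\text{ low}}|x_v|=o(n).\tag{3}$$

**Claim 3.** $e(F)=O(n)$.

*Proof.* Otherwise choose $D\to\infty$ with $D\le\sqrt n$ and $Dn=o(e(F))$. By Claim 2, (1) and (3), the set $H$ of vertices of $F$-degree greater than $D$ has size $o(n)$.

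Put $y=\epsilon$ on the nodes meeting $H$, put $y=-\epsilon$ on equally many other nodes in each side, and put $y=0$ elsewhere. Then $y^TMy\ge2e(F)-O(Dn)=\omega(n)$. Also $\langle\mathbf d,y\rangle=O(n)$, and $(My)_v=O(D)$ for nodes avoiding $H$. So the only block satisfies $(*)$, a contradiction. ∎

Give blue edges weight $1$ and red edges weight $-1$. Write $w(X)$ and $w(X,Y)$ for total weights within and between sets, and $R(X)$ and $R(X,Y)$ for numbers of red edges.

List the vertices as $z_1,z_2,\dots$ by decreasing $F$-degree. We may assume that $d_F(z_i)/n\to\theta_i$ for each $i$, and then $\sum\theta_i<\infty$. Let $Z=\{z_i:i\le j,\ \theta_i>0\}$, where $j\to\infty$ sufficiently slowly. Call its members *big*. Then $|Z|=o(\sqrt n)$, and all other vertices have $F$-degree $o(n)$.

The *value* of $z_i$ for a set $X$ is $\lim w(z_i,X)/t$. By summability and slow growth, values can be added over $Z$ with total error $o(t)$ in weight. Likewise, $Z$ sends $o(n)$ edges of $F$ to any set of size $o(n)$.

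Reserve the $q$ edges from Claim 1. Each has at most one big end. For each big vertex, also reserve a private blue neighbour, which exists by (1), and two private neighbours across the cut. We can choose these so that the reserved non-big vertices have total $F$-degree $o(n)$. Let $T$ consist of the unreserved non-big vertices.

By (1) and (3), a set $S\subseteq T$ with $\ell t+o(t)$ vertices per side satisfies
$$2w(S)+w(S,T\setminus S)+w(S,Z)=\sum_{v\in S}x_v+o(t)\ge\begin{cases}-o(t)&\text{in (T1)},\\ \ell t-o(t)&\text{in (T2)}.\end{cases}\tag{4}$$
Every big vertex has non-negative value for $T$. Put $\zeta=\lim w(Z,T)/(kt)$.

Consider partitions $V_1,\dots,V_k$ of $T\cup Z$ with $t+o(t)$ vertices per side in every part.

- A part $V_i$ is *rich* if $w(V_i)\ge\tau_it+\Omega(t)$. Here all $\tau_i=0$ in (T1), while in (T2) we put $\tau_1=1/2$ and $\tau_i=-1/2$ for $i>1$.
- A part is *exact* if it lies in $T$, has exactly $t$ vertices per side, and has non-negative weight.

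**Claim 4.** *It suffices to find such a partition with $V_1$ rich and every other part rich or exact.*

*Proof.* Put each reserved neighbour with its big vertex. Put each reserved edge with its big end, or in $V_1$ if it has none. Let $q_i$ be the number of these edges in $V_i$.

For $i>1$, an odd $q_i$ can be decreased by dropping an edge, or increased by adding a second blue edge at a big vertex. Doing this in pairs leaves at most one odd $q_i$ with $i>1$. Suppose one remains. If $q_1>0$, increase $q_i$ and decrease $q_1$. If $q_1=0$, choose a blue edge of $V_1$ with at most one big end, which exists because $V_1$ is rich. Set $q_1=1$ or $-1$ according as this edge lies in $B$ or $A$, and change $q_i$ in the opposite direction.

Now $\sum q_i=q$, and $q_i$ is even for $i>1$. Move $o(t)$ unreserved vertices of bounded $F$-degree between rich parts so that $|V_i\cap B|-|V_i\cap A|=q_i$, and $|V_i|=2t$ for $i>1$. Rich parts stay rich.

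Each part has a blue linear forest with $|q_i|$ edges on its larger side. Add edges across the cut so that every big vertex is interior to a path and each path has both ends on one side. Contract each path to a vertex on that side, joined to the common neighbours of its ends. The resulting bipartite graph is balanced and has minimum degree $t-o(t)$. So every part is hamiltonian.

An exact part has at least $t(t-2)$ chords. A rich part has at least $t^2-2t+w(V_i)-O(1)$ chords, or $t^2-3t+w(V_1)-O(1)$ if its order is $2t-1$. All these numbers are at least $c$. ∎

In (T1) we may of course renumber the parts so that a rich one comes first.

Let $\rho\to\infty$ sufficiently slowly. Consider $S\subseteq T$ with $\ell t+o(t)$ vertices per side, where $\ell\ge2$. A component $K$ of the blue graph on $S$ is *small* if it has at most $\rho$ vertices, all of $F$-degree at most $\rho$. It is *free* if also $r(K):=R(K,S\setminus K)\le\ell-2$.

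Let $U$ be the union of the free components, and let $e_U$ be its number of blue edges. Define
$$\Gamma_B=e_U+|(S\setminus U)\cap B|+\sum_{K\subseteq B\text{ free}}\frac{r(K)}{\ell-1}.$$
Define $\Gamma_A$ symmetrically, and put $\Gamma=\max\{\Gamma_A,\Gamma_B\}$.

**Claim 5.** *The set $S$ has a partition into $\ell$ parts, each with $t+o(t)$ vertices per side and weight at least*
$$\big(w(S)+(\ell-1)\Gamma\big)/\ell^2-o(t).$$
*Moreover, each big vertex has the same value for all these parts.*

*Proof.* By symmetry, let $\Gamma=\Gamma_B$. We divide the non-small components in $B$ into $o(n)$ blue-connected clusters. As seeds, take the vertices of $F$-degree greater than $\rho$, and a maximal family of disjoint connected $\rho$-sets of other vertices. Attach each remaining component to an adjacent seed. Each cluster has size and $F$-degree sum $O(\rho^4(1+\max_{v\in T}d_F(v)))$.

Independently give a uniformly random colour from $\{1,\dots,\ell\}$ to each cluster, each free component in $A$, and each other vertex of $S\cap A$. For each small component $K\subseteq B$, select $\min\{r(K),\ell-1\}$ of its red edges in advance. Give $K$ the first colour, in an independent random ordering, that is absent from their other ends.

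Blue edges within a cluster, or within a component coloured as a unit, are always monochromatic. Other blue edges are monochromatic with probability $1/\ell$. Selected red edges are never monochromatic, and other red edges are so with probability at most $1/\ell$. The expected total weight within the parts is therefore at least
$$w(S)/\ell+(1-1/\ell)\Gamma_B-o(n),$$
and it is shared equally among the colours.

Changing one random choice changes the weight of a part by $O(\rho^2)$ times the size plus degree sum of the corresponding unit. By Claim 3 and the slow growth of $\rho$, the squares of these bounds sum to $o(n^2)$. The same holds for side sizes and for weights to big vertices. The bounded differences inequality completes the proof. ∎

**Claim 6.** *If $\Gamma\le\ell t/2+o(t)$, then $S$ contains a red-free set $X$ with exactly $t$ vertices per side that sends $o(t)$ blue edges to $S\setminus X$.*

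*Proof.* Suppose $A$ contains $f\ell t$ free components and $B$ at least as many. Since components are connected, the bound on $\Gamma_A$ gives
$$\sum_{K\subseteq A\text{ free}}r(K)\le(\ell-1)(f-1/2)\ell t+o(t).$$
In particular, $f\ge1/2-o(1)$.

If $\ell=2$, free components have no red edges in $S$. Take whole components covering $t-o(t)$ vertices per side, and complete the set with vertices of bounded $F$-degree spanning no red edge.

If $\ell\ge3$, take the $t$ free components in $A$ with least $r(K)$. The number of free components in $B$ with no red edge to them is at least
$$\Big(f+(\ell-1)\Big(f+\frac1{2f}-1\Big)-o(1)\Big)t>1.3t.$$
From these two families choose $t$ vertices per side, splitting at most one component on each side. ∎

We distribute big vertices by the familiar round-robin rule. Suppose that items with values in $[0,1]$ and total value $\sigma$ are dealt in decreasing order to $\ell$ parts. Then the first part receives at least $\sigma/\ell$, and every part receives at least
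$$\max\{0,(\sigma-\ell+1)/\ell\}.\tag{5}$$

**(T1) with $\zeta=0$.** By (4), $w(T)\ge-o(t)$. Claim 5, applied to $S=T$, makes all parts rich unless $w(T)=o(t)$ and $\Gamma=o(t)$. In that event, almost all vertices are isolated in $F[T]$. By (3) and (4), almost all have $x_v=0$.

Put the non-isolated vertices of $A$ in $V_1$ and those of $B$ in $V_2$. Distribute the isolated vertices randomly, with $t$ per side in each $V_i$, $i\ge2$. These parts are red-free. If $Z=\emptyset$, then $q=0$ by (1), and we are done.

Otherwise all big vertices have value zero for every part. So $z_1$ has $\Omega(n)$ neighbours and $\Omega(n)$ non-neighbours across the cut in each part. Exchange $\Omega(n)$ isolated such non-neighbours in $V_1$ with isolated such neighbours in $V_2$. Put $z_1$ in $V_1$ and the rest of $Z$ in $V_2$. By (1), $w(v,Z)$ is constant on almost all of each side. The exchange therefore makes both parts rich, and the other parts are exact.

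**(T1) with $\zeta>0$.** Start with $(S,\ell)=(T,k)$. While $\ell\ge2$ and Claim 6 applies, remove an exact part and decrease $\ell$. At the end, write $w(S)=-(\alpha+o(1))\ell^2t$. By (4),
$$w(S,Z)\ge2\alpha\ell^2t+R(S,T\setminus S)-o(t).\tag{6}$$

If $\ell\ge2$, Claim 5 gives parts of weight at least $(\frac{\ell-1}{2\ell}-\alpha)t+\Omega(t)$. Deal out the big vertices of positive value for $S$. By (5) and (6), each part receives value at least $\max\{0,2\alpha-\frac{\ell-1}\ell\}$, so all these parts become rich.

If $\ell=1$, give $S$ all big vertices of positive value for it. By (6), it becomes rich unless it receives none, $w(S)=o(t)$, and only $o(t)$ edges of $F$ join $S$ to $T\setminus S$.

Give each remaining big vertex to a removed part for which it has positive value, if there is one. That part becomes rich. Since $\zeta>0$, some part is now rich. The big vertices still unassigned have value zero for all parts, and we put them in a rich part.

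It remains to make the exceptional set $S$ exact. Move $o(t)$ vertices of bounded $F$-degree to a rich part so that both sides of $S$ have size at most $t$. If $w(S)=-s<0$, successively delete vertices of negative weight until the remaining weight is non-negative. The deleted set $Y$ has $|Y|\le s=o(t)$, and
$$w(S\setminus(Y\cap A))+w(S\setminus(Y\cap B))=w(S)+w(S\setminus Y)+R(Y).$$
If $R(Y)\ge s$, we can therefore replace $Y$ by its intersection with one side. In either event $R(Y)=o(t)$, so moving $Y$ to a rich part keeps that part rich. From it, refill $S\setminus Y$ with $o(t)$ vertices of bounded $F$-degree having no red edges to $S$ or to one another. Claim 4 now applies.

**(T2).** By (4), Claim 5 applied to $T$ gives parts of weight at least
$$\frac{1-\zeta}{2k}\,t+\frac{k-1}{k^2}\,\Gamma-o(t).$$
If $\zeta>k$, deal out $Z$ starting with $V_1$. Then $w(V_1)/t\ge\frac{1+\zeta}{2k}-o(1)$, and $w(V_i)/t\ge\frac{\zeta+3}{2k}-1-o(1)$ for all $i$. So all parts are rich.

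If $\zeta\le k$, put $Z$ in $V_1$. All parts are then rich unless
$$\zeta<1/2\qquad\text{and}\qquad\Gamma\le kt/2+o(t).$$
Assume these inequalities. They imply $e_U\le kt/2+o(t)$ and
$$|U\cap A|,\ |U\cap B|\ge kt/2+e_U-o(t).\tag{7}$$

Let $X$ be any union of free components with $t+o(t)$ vertices per side. Then $w(T\setminus X)\ge-\zeta kt/2-o(t)$. A random partition of $T\setminus X$ into $k-1$ parts gives each weight at least $-\zeta t-o(t)$, so they are rich.

Form $V_1$ from $X$ and the big vertices of positive value for it. Put every other big vertex in another part for which it has non-negative value. By (4), $V_1$ is rich unless
$$w(X)=t/2+o(t),\quad R(X,T\setminus X)=o(t),\quad\text{all big vertices have value }0\text{ for }X.\tag{8}$$
We may thus assume (8) for every such $X$. Then $e_U\ge t/2-o(t)$, and both sides of $U$ have size at least $3t/2-o(t)$. Choosing $X$ randomly shows that only $o(t)$ red edges of $F[T]$ meet $U$.

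Order the components on one side by $e(K)/|K|$, and compare the choices of $X$ that use the first and the last components. By (8), this ratio, viewed as a function on the vertices, is constant on each side of $U$ up to a total error $o(t)$. The two constants sum to $1/2$. The ratio is $0$ for a singleton, $1/2$ for an edge, and at least $2/3$ otherwise. So, up to $o(t)$ vertices, one side of $U$ consists of singletons and the other of single edges. Now (7) shows that $U$ contains almost all of $T$.

Suppose $Z\ne\emptyset$. The same comparison shows that $w(z_1,\cdot)$ is constant on almost all of the singleton side. But (8), with $X$ random, gives $b(z_1)=r(z_1)+o(n)$. Both degrees then lie between $\Omega(n)$ and $(1/2-1/60+o(1))n$, a contradiction.

Hence $Z=\emptyset$. By (1), the single edges lie in $B$ and $q=1$. Choose a red-free part with $t-1$ vertices in $A$ and $t$ in $B$, containing $\lfloor t/2\rfloor$ blue edges. Its Hamilton cycle has at least $c^*(t)$ chords. Divide the rest of $V$ into parts with $t$ vertices per side. There are only $o(t)$ red edges, so each part has a Hamilton cycle with at least $t(t-2)-o(t)\ge c^*(t)$ chords.

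Every case contradicts the choice of the sequence, which proves Theorem 1. ∎

## 4. Concluding remarks

For $k=1$, Theorem A and Lemma 1 give a Hamilton cycle with at least $\lceil n^2/4\rceil-n$ chords. Thus $n\ge2t$ always suffices, and $n=2t-1$ suffices when $c\le(t-1)(t-2)$. The latter bound is sharp. Delete the edges of a path of length $t-2$ from $K_{t+1}$, add a disjoint $K_{t-2}$, and join each new vertex to the ends of a different deleted edge. This graph satisfies Ore's condition and has $t^2-t+1$ edges.

Together with Theorem 1, this determines the optimal order condition in Theorem C for all but finitely many pairs $(k,c)$. For every pair, it shows that the optimal bound is $2k\lceil\sqrt{c+1}+1\rceil+O(1)$, with an absolute implied constant.

We have not computed $n_0$, so for small $k$ and $c$ the explicit bounds of [3] may still be better. Whether the assumption $n\ge n_0$ can be removed remains open.

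## References

1. N. Alon, On the edge-expansion of graphs, *Combin. Probab. Comput.* 6 (1997) 145–152.
2. S. Brandt, G. Chen, R. Faudree, R. J. Gould and L. Lesniak, Degree conditions for 2-factors, *J. Graph Theory* 24 (1997) 165–173.
3. S. Chiba, S. Jiang and J. Yan, Partitioning a graph into cycles with a specified number of chords, arXiv:1808.03893.
4. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964) 183–190.
5. U. Feige and S. Kogan, Balanced coloring of bipartite graphs, *J. Graph Theory* 64 (2010) 277–291.
6. R. Gould, P. Horn and C. Magnant, Multiply chorded cycles, *SIAM J. Discrete Math.* 28 (2014) 160–172.
7. T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960) 13–20.
8. F. Knox and A. Treglown, Embedding spanning bipartite graphs of small bandwidth, *Combin. Probab. Comput.* 22 (2013) 71–96.
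9. T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954) 50–57.
10. D. Kühn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, *J. Combin. Theory Ser. B* 100 (2010) 367–380.
11. J. Moon and L. Moser, On Hamiltonian bipartite graphs, *Israel J. Math.* 1 (1963) 163–165.
12. O. Ore, Note on Hamilton circuits, *Amer. Math. Monthly* 67 (1960) 55.
13. E. Räty, B. Sudakov and I. Tomon, Positive discrepancy, MaxCut, and eigenvalues of graphs, preprint (2023).
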